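# A short proof that polynomials have long runs of composite values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radomskii recently proved that an irreducible integer-valued polynomial with positive leading coefficient is composite at $\gg\log X\log\log X$ consecutive integers in $(X/2,X]$. We give a short proof. We replace the divisor sums of the earlier argument by a plain average of indicator functions, and we do the calculations with independent random bits.

## 1. Introduction

We prove the following theorem of Radomskii [9, Theorem 1.1].

**Theorem.** *Let $f\in\mathbb Q[t]$ be irreducible, of positive degree and with positive leading coefficient, and suppose that $f(\mathbb Z)\subseteq\mathbb Z$. There is $c_f>0$ such that, for every sufficiently large real $X$, the interval $(X/2,X]$ contains at least $c_f\log X\log\log X$ consecutive integers $n$ for which $f(n)$ is composite.*

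### Previous work

Ford, Konyagin, Maynard, Pomerance and Tao [4] obtained runs of length $\log X(\log\log X)^\delta$, with $\delta>0$ depending on the degree. Ford and Gabdullin [3] obtained $\delta=1/835$ in every degree. Radomskii reached the exponent $1$ by adapting the short-translate construction from OpenAI's paper on long gaps between primes [8]. His is the only earlier proof of the Theorem that we know.

In that proof, small primes cover most positions of an interval. One then looks for a translate in which each remaining position also acquires a prime factor. The translates are weighted by $R^2$, where $R$ is a truncated product of divisor sums, one for each remaining position. Each divisor sum vanishes if its position is uncovered. The analysis of this weight in [9] has four parts:

- **(a)** a uniform mean value theorem for a multiplicative function, and a series of estimates for the coefficients of the divisor sums (Lemmas 4.3 and 5.2);
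- **(b)** a Gram matrix estimate for the dependence between positions, and a bound for the loss caused by coprimality conditions (Lemmas 5.3 and 5.4);
- **(c)** estimates for the incomplete coefficient sums left by the truncation (Lemma 5.5);
- **(d)** an expansion of $R$ in divisibility indicators, with a bound for its coefficients and a count of residue classes (§5.3).

A variant for linear forms [10] estimates the divisor sums directly from Mertens' theorems, but uses the same weight.

### What is new

The Theorem is not new. Our contribution is a proof that avoids (a)–(d).

1. **A different weight.** To each position we attach the proportion of the ranges $(z,z^2],(z,z^4],\dots,(z,z^{2^J}]$ in which the value of $f$ has a prime factor. This number lies in $[0,1]$ and vanishes at an uncovered position. There are no sieve coefficients to choose or estimate. An exact product formula and a geometric series replace (a).
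2. **An exact independent model.** The divisibility indicators have exactly the distribution of independent bits conditioned on one event. A union bound then replaces (b).
3. **Truncation by orthogonal projection.** A single tail bound, (7) below, controls both the total weight and the weight of the uncovered positions. This removes (c).
4. **Averaging by periods alone.** To return to the integers we use only that $R$ is a sum of functions with small periods. This removes (d).

We keep the outline of [8, 9]: the preliminary sieve, the squared and truncated product, Rankin's trick for the tail, and the majorants $R_i^2$. Lemma 1 is the resultant argument of [9]. The other tools are standard: the biased Fourier–Walsh basis [7, Chapter 8], conditioning of independent variables (see for example [1]), and a crude form of the large sieve [6]. The only estimates that we quote are the classical ones in (1).

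## 2. Preliminaries

Implied constants depend only on $f$, and $X$ is large in terms of $f$. The letter $p$ denotes a prime.

Let $m=\deg f$. Choose a positive integer $a$ with $g=af\in\mathbb Z[t]$, let $\lambda$ be the leading coefficient of $g$, and put $p_0=\max(a,\lambda)$. For $p>p_0$, let $\rho(p)\le m$ be the number of roots of $g$ modulo $p$. Such a prime divides $f(n)$ if and only if it divides $g(n)$.

For $v\ge3$ we have

$$
\sum_{p_0<p\le v}\frac{\rho(p)}p=\log\log v+O(1),\qquad
\sum_{p\le v}\frac{\log p}{p}\ll\log v,\qquad
\prod_{p\le v}p\le4^v. \tag{1}
$$

The first estimate follows by partial summation from Landau's prime ideal theorem [5], in the form $\sum_{p_0<p\le v}\rho(p)=v/\log v+O(v/\log^2v)$; see [2, Theorem 3.2.1]. The other two are the elementary bounds of Mertens and Chebyshev.

Our parameters are

$$
x=\tfrac16\log X,\qquad D=e^x,\qquad z=x^{3m^2},\qquad
J=\lfloor\log x\rfloor,\qquad y_j=z^{2^j},\qquad \theta=x^{-3/4}.
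$$

Since $2^J\le x^{\log2}$ and $\log2<3/4$, we have

$$
\theta\log y_J\le1. \tag{2}
$$

**Lemma 1.** *If $n,h$ are integers with $1\le h\le x^2$, then no prime $p>z$ divides both $g(n)$ and $g(n+h)$.*

*Proof.* The polynomials $g(t)$ and $g(t+h)$ are irreducible over $\mathbb Q$, are distinct, and have the same leading coefficient. So they are coprime in $\mathbb Q[t]$, and their resultant is a nonzero integer. It equals $\lambda^{2m}\prod_{\alpha,\beta}(h+\alpha-\beta)$, where $\alpha,\beta$ run over the complex roots of $g$. Its absolute value is therefore $O(x^{2m^2})$, which is less than $z$. The resultant is a $\mathbb Z[t]$-linear combination of the two polynomials, so every common divisor of $g(n)$ and $g(n+h)$ divides it. ∎

**Lemma 2.** *Let $G:\mathbb Z\to\mathbb R$ be a finite sum of periodic functions, each with period at most $D$. Let $M$ be the mean of $G^2$ over a full period. If $I$ is a set of $T\ge3D^4$ consecutive integers, then*

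$$
\frac23M\le\frac1T\sum_{t\in I}G(t)^2\le\frac43M.
$$

*Proof.* Write $G(t)=\sum_\alpha c_\alpha e^{2\pi i\alpha t}$, where $\alpha$ runs over the rationals in $[0,1)$ with denominator at most $D$. Then $M=\sum_\alpha|c_\alpha|^2$. There are at most $D^2$ such rationals, and they are at least $D^{-2}$ apart modulo $1$. Summing a geometric series gives $|\sum_{t\in I}e^{2\pi i(\alpha-\beta)t}|\le D^2$ for $\alpha\ne\beta$. By Cauchy–Schwarz,

$$
\Big|\sum_{t\in I}G(t)^2-TM\Big|\le D^2\Big(\sum_\alpha|c_\alpha|\Big)^2\le D^4M\le\frac{TM}3. \qquad ∎
$$

## 3. The weight

Let $k$ be an integer with $1\le k\le x$. All estimates in this section are uniform in $k$. Let $\mathcal P$ be the set of primes $p\in(z,y_J]$ with $\rho(p)>0$. In this section, sums and products over $p$ are restricted to $\mathcal P$.

Define $q_p\in(0,1)$ by

$$
\frac{q_p}{1-q_p}=\frac{\rho(p)}{p-k\rho(p)}. \tag{3}
$$

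Let $\xi=(\xi_{i,p})$ be a random $0$–$1$ matrix with rows $1\le i\le k$ and columns $p\in\mathcal P$. Its entries are independent, with $\mathbb P(\xi_{i,p}=1)=q_p$. Let $\Omega$ be the event that each column contains at most one $1$.

The entry $\xi_{i,p}$ models divisibility by $p$ at the $i$th position, so a zero row models an uncovered position. We shall see in Section 4 that (3) makes the model exact after conditioning on $\Omega$.

Since $p>z\ge x^3$, we have $q_p=\rho(p)/p+O(x/p^2)\ll1/p$. Hence (1) gives

$$
\delta_j:=\prod_{p\le y_j}(1-q_p)\asymp\frac{\log z}{\log y_j}=2^{-j}\qquad(1\le j\le J). \tag{4}
$$

For a set $A$ of index pairs $(i,p)$, put $d(A)=\prod_{(i,p)\in A}p$. A real function $R$ of $\xi$ has *level $D$* if it is a linear combination of monomials $\prod_{(i,p)\in A}\xi_{i,p}$ with $d(A)\le D$. Let $R_i$ be the function obtained from $R$ by substituting $0$ for every entry of row $i$. If $R$ has level $D$, then so does $R_i$.

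**Proposition 3.** *There is $\eta\in(0,1)$, depending only on $f$, such that if $k\le\eta x$, then some $R$ of level $D$ satisfies*

$$
\mathbb E[R^2\mid\Omega]>2\sum_{i=1}^k\mathbb E[R_i^2\mid\Omega].
$$

*Proof.* Write $\|G\|^2=\mathbb EG^2$, with no conditioning.

**Step 1: a norm that measures level.** By independence, the functions

$$
\chi_A=\prod_{(i,p)\in A}\frac{\xi_{i,p}-q_p}{\sqrt{q_p(1-q_p)}}
$$

form an orthonormal basis for the real functions of $\xi$. Write $G=\sum_A\widehat G(A)\chi_A$, and define

$$
\langle G,G'\rangle_\theta=\sum_A d(A)^\theta\,\widehat G(A)\,\widehat{G'}(A),\qquad
\|G\|_\theta^2=\langle G,G\rangle_\theta .
$$

We use three properties, each immediate from the definition.

- (i) $\langle G,1\rangle_\theta=\mathbb EG$.
- (ii) $\|1-\xi_{i,p}\|_\theta^2=(1-q_p)^2+p^\theta q_p(1-q_p)=(1-q_p)\big(1+q_p(p^\theta-1)\big)$.
- (iii) If $G_1,G_1'$ depend on one set of entries and $G_2,G_2'$ on a disjoint set, then $\langle G_1G_2,G_1'G_2'\rangle_\theta=\langle G_1,G_1'\rangle_\theta\langle G_2,G_2'\rangle_\theta$. This holds because $\chi_A$ and $d(A)$ are multiplicative over disjoint unions.

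**Step 2: one row.** Fix a row $i$, and put

$$
u_j=\prod_{p\le y_j}(1-\xi_{i,p}),\qquad W_i=1-\frac1J\sum_{j=1}^Ju_j .
$$

Then $0\le W_i\le1$, and $W_i=0$ when row $i$ is zero. Since $\mathbb Eu_j=\delta_j$, (4) gives $\mathbb EW_i=1-O(1/J)$. Thus $\mu:=\|W_i\|^2\ge1/2$. The number $\mu$ does not depend on $i$.

Let $j\le\ell$. Then $\mathbb E[u_ju_\ell]=\delta_\ell$, while (i)–(iii) give

$$
\langle u_j,u_\ell\rangle_\theta=\delta_\ell\prod_{p\le y_j}\big(1+q_p(p^\theta-1)\big). \tag{5}
$$

By (2) and (1),

$$
\sum_{p\le y_j}q_p(p^\theta-1)\ll\theta\sum_{p\le y_j}\frac{\log p}p\ll\theta\log y_j\le1 .
$$

So the product in (5) is $1+O(2^j\theta\log z)$. By (4), it follows that

$$
\langle u_j,u_\ell\rangle_\theta-\mathbb E[u_ju_\ell]\ll2^{j-\ell}\,\theta\log z .
$$

Now expand $\|W_i\|_\theta^2-\|W_i\|^2$ bilinearly. The terms involving the constant $1$ cancel by (i), and we obtain

$$
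\|W_i\|_\theta^2-\mu\ll\frac{\theta\log z}{J^2}\sum_{j,\ell=1}^J2^{-|j-\ell|}
\ll\frac{\theta\log z}{J}\ll\theta . \tag{6}
$$

Hence $\|W_i\|_\theta^2\le\mu e^{C\theta}$ for some $C\ge1$ depending only on $f$. We take $\eta=1/(2C)$.

**Step 3: truncation.** Put

$$
F=W_1\cdots W_k,\qquad R=\sum_{d(A)\le D}\widehat F(A)\chi_A .
$$

Then $R$ has level $D$. Independence gives $\|F\|^2=\mu^k$, and (iii) gives $\|F\|_\theta^2\le\mu^ke^{Ck\theta}\le\mu^ke^{\theta x/2}$. Therefore

$$
\|F-R\|^2=\sum_{d(A)>D}\widehat F(A)^2\le D^{-\theta}\|F\|_\theta^2\le\mu^k\exp\big(-\tfrac12x^{1/4}\big). \tag{7}
$$

**Step 4: comparison.** Let $Z_i$ be the event that row $i$ is zero. It has probability $\delta_J\gg1/x$ and is independent of $R_i$. On $Z_i$ we have $R=R_i$ and $F=0$. Hence

$$
\delta_J\|R_i\|^2=\|R_i\mathbf 1_{Z_i}\|^2=\|(R-F)\mathbf 1_{Z_i}\|^2\le\|F-R\|^2 .
$$

By (7),

$$
\sum_{i=1}^k\|R_i\mathbf 1_\Omega\|^2\le\sum_{i=1}^k\|R_i\|^2\ll x^2\exp\big(-\tfrac12x^{1/4}\big)\mu^k=o(\mu^k). \tag{8}
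$$

If $\Omega$ fails, then $\xi_{i,p}\xi_{i',p}=1$ for some $p$ and some $i<i'$. The rows are independent and $0\le W_i,W_{i'}\le1$, so $\mathbb E[F^2\xi_{i,p}\xi_{i',p}]\le q_p^2\mu^{k-2}$. The union bound gives

$$
\|F\mathbf 1_{\Omega^c}\|^2\le k^2\mu^{k-2}\sum_pq_p^2\ll\frac{x^2}{z}\,\mu^k=o(\mu^k).
$$

Using (7) again, we find

$$
\|R\mathbf 1_\Omega\|\ge\|F\|-\|F\mathbf 1_{\Omega^c}\|-\|F-R\|=(1-o(1))\mu^{k/2}.
$$

Together with (8), this shows that $\|R\mathbf 1_\Omega\|^2>2\sum_i\|R_i\mathbf 1_\Omega\|^2$. Dividing by $\mathbb P(\Omega)>0$ completes the proof. ∎

## 4. Proof of the Theorem

Put

$$
k=\lfloor\eta x\rfloor,\qquad H=\lceil cx\log x\rceil,\qquad Q=\prod_{p_0<p\le x}p\le4^x,
$$

where $c>0$ is a small constant depending on $f$. For large $X$ we have $1\le k\le H\le x^2$.

**Small primes.** Consider the number of integers $s\in[1,H]$ with $\gcd(g(b+s),Q)=1$. By the Chinese remainder theorem and (1), its average over $b$ modulo $Q$ is

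$$
H\prod_{p_0<p\le x}\Big(1-\frac{\rho(p)}p\Big)\ll\frac H{\log x}.
$$

We fix $c$ so that this average is at most $k$. We can then choose an integer $b$ and distinct integers $s_1,\dots,s_k\in[1,H]$ such that

$$
\gcd(g(b+s),Q)>1\qquad\text{for all }s\in\{1,\dots,H\}\setminus\{s_1,\dots,s_k\}. \tag{9}
$$

**The model is exact.** For $t\in\mathbb Z$, define a $0$–$1$ matrix $\xi(t)$ by

$$
\xi_{i,p}(t)=1\iff p\mid g(b+Qt+s_i)\qquad(1\le i\le k,\ p\in\mathcal P).
$$

We claim that if $t$ is uniform modulo $\prod_{p\in\mathcal P}p$, then $\xi(t)$ has the distribution of $\xi$ conditioned on $\Omega$.

In both distributions the columns are independent. For $\xi(t)$ this is the Chinese remainder theorem. For $\xi$ it holds because $\Omega$ imposes a separate condition on each column. So it suffices to compare a single column $p$.

By Lemma 1, column $p$ of $\xi(t)$ is either zero or one of the $k$ unit vectors. Since $p\nmid Q$, each unit vector has probability $\rho(p)/p$, and so the zero vector has probability $1-k\rho(p)/p$. Given $\Omega$, column $p$ of $\xi$ takes the same $k+1$ values, and each unit vector is $q_p/(1-q_p)$ times as likely as the zero vector. The two ratios agree by (3), which proves the claim.

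**A good translate.** Let $I$ be the set of integers $t$ with $X/2\le b+Qt\le3X/4$. Since $X=e^{6x}$ and $e^2>4$, its size satisfies

$$
T\ge\frac X{4Q}-1\ge3D^4 .
$$

Take $R$ from Proposition 3. The function $t\mapsto\prod_{(i,p)\in A}\xi_{i,p}(t)$ has period $d(A)$, so Lemma 2 applies to $R(\xi(t))$ and to each $R_i(\xi(t))$. By the claim, their mean squares are $\mathbb E[R^2\mid\Omega]$ and $\mathbb E[R_i^2\mid\Omega]$. Thus

$$
\frac1T\sum_{t\in I}\Big(R(\xi(t))^2-\sum_{i=1}^kR_i(\xi(t))^2\Big)
\ge\frac23\,\mathbb E[R^2\mid\Omega]-\frac43\sum_{i=1}^k\mathbb E[R_i^2\mid\Omega]>0 .
$$

Choose $t\in I$ for which the summand is positive. No row of $\xi(t)$ is zero, since a zero $i$th row would give $R(\xi(t))=R_i(\xi(t))$.

**Conclusion.** Put $N=b+Qt$. Then $\{N+1,\dots,N+H\}\subset(X/2,X]$. Each $g(N+s_i)$ has a prime factor in $\mathcal P$. Since $N\equiv b\pmod Q$, (9) shows that every other $g(N+s)$ with $1\le s\le H$ has a prime factor in $(p_0,x]$.

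All these primes exceed $p_0$, so they divide the corresponding values of $f$. By (2), they are at most $y_J\le\exp(x^{3/4})=o(X)$. On the other hand, $f(N+s)\gg X$, because $f$ has positive degree and positive leading coefficient. Hence $f(N+1),\dots,f(N+H)$ are all composite. Finally,

$$
H\ge cx\log x\ge\frac c7\log X\log\log X
$$

for large $X$. This proves the Theorem with $c_f=c/7$. ∎

**Remark.** The factor $\log\log X$ is gained in (6). With a single range of primes the bound there would be $O(\theta\log z)$, which allows only $k\ll x/\log x$ positions. The interaction between the $j$th and $\ell$th ranges decays like $2^{-|j-\ell|}$, so averaging over $J$ ranges divides the bound by $J\asymp\log\log X$.
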